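\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hZ}{\widehat{\Z}}
\newcommand{\hL}{\widehat L}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\ph}{\varphi}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\ind}{\mathrm{ind}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{atheo}{Theorem A}
\title{Steinberg symbols of Borcherds forms and a finiteness theorem for higher Chow cycles}
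\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $L$ be an even lattice of signature $(n,2)$, and let $X=\Gamma\backslash D^+$ be the modular variety attached to a congruence subgroup $\Gamma$ of its orthogonal group. Each positive definite subspace of $L\otimes\Q$ of dimension $p$ gives a special subvariety of $X$ of codimension $p$. The meromorphic modular forms constructed by Borcherds \cite{B98} have special divisors. Applied on the special subvarieties of codimension $p-1$, they yield so many relations that the special cycles of codimension $p$ span a finite dimensional subspace of the Chow group, \cite{B99}, \cite{Zh}, \cite{BR}.

The relations among these relations are also of interest. A sum $\sum_i(Z_i,f_i)$, where $f_i$ is a rational function on a subvariety $Z_i$ of codimension $p-1$ and $\sum_i\operatorname{div}f_i=0$, defines a class in the higher Chow group $\CH^p(X,1)$. The class vanishes precisely when the sum is a tame symbol. We take complex coefficients and write $\CH^p(X,1)_{\ind}$ for the quotient by the decomposable classes, those with constant $f_i$. Ramakrishnan asked whether the part of higher Chow theory built from modular subvarieties is finite dimensional. Ma \cite{Ma26}, to whom we refer for the history, organized the cycles for which the $Z_i$ are special and the $f_i$ are Borcherds forms into a complex. He observed that the results just quoted answer a version of the question for ordinary Chow groups, and that the higher Chow groups remained open.

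Here we prove the corresponding finiteness theorem for $\CH^p(X,1)$. The statement is simplest when $L$ has a large unimodular summand, since then nothing needs to be assumed about the functions.

\begin{atheo}
Let $p\ge2$. Suppose that $L$ contains a unimodular lattice of rank at least $2p+4$, and let $\Gamma$ be the discriminant kernel. Then the cycles $\sum_i(Z_i,f_i)$ with all $Z_i$ special span a finite dimensional subspace of $\CH^p(X,1)_{\ind}$.
\end{atheo}

For example, this applies, for $p\le 8$, to the cycles supported on Noether--Lefschetz loci in the moduli space of quasi-polarized K3 surfaces of any degree. The general result, Theorem~\ref{main}, allows any lattice and any level. It asserts that the cycles made from Borcherds forms span a finite dimensional space if $n\ge 2p-1$, and also if $n=2p-2$ and the signed discriminant is a square. The last case includes self-products of modular curves and of Shimura curves over $\Q$. We do not compute the dimension. In particular, we do not decide whether the space in Theorem~A is zero, or whether the regulator is injective on these classes.

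The plan of the proof is modeled on the argument of Bass and Tate \cite{BT} for $K_2$ of a global field. We order the special subvarieties by discriminant. If the largest one $Z$ in a cycle is large enough, we remove it by subtracting tame symbols of pairs of Borcherds forms. For this, the function on $Z$ must be obtained by restricting Borcherds forms from a special subvariety of one dimension more, and their divisors must be \emph{smaller} than $Z$. Forms of fixed level are too few for this purpose. We use auxiliary levels that grow like a power of the discriminant, and return to $X$ by the norm map.

The main point is thus a quantitative division by unary theta series, Proposition~\ref{division}. The syzygies among the translates of a theta series by torsion points are residues of meromorphic Jacobi forms. Their orders at the cusp are controlled by a product of factors $(\vartheta_1/\eta)^{\pm1}$, of the kind that occurs as the leading Fourier--Jacobi coefficient in Kudla's product formula \cite{K14}. Division by theta series without a bound on the poles goes back to the embedding trick of \cite{B98}; see also \cite{BEY}. The use of Steinberg symbols of Borcherds forms, and the description of their tame symbols by theta contraction, are due to Ma \cite{Ma26}. For Beilinson's cycles on a product of modular curves, which are made from modular units, a finiteness theorem was proved by Harris and Scholl \cite{HS} using uniqueness of trilinear forms.

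Section 1 contains the facts about lattices that we need. In section 2, we recall the Borcherds lift and state the main theorem. In section 3, we show that an invariant Borcherds form has an input of bounded level whose pole is no larger than its divisor requires. Section 4 is devoted to the division problem, and the reduction of a cycle is carried out in section 5. In section 6, we pass from the adelic to the classical language, prove Theorem~A, and give examples.

\section{Special cycles and lattices}

\subsection{Positive subspaces}
Let $V=L\otimes\Q$, $V_f=V\otimes\A_f$, $\hL=L\otimes\hZ$, $Q(x)=\frac12(x,x)$ and $H=O(V)$. Let $D$ be the space of oriented negative $2$-planes in $V(\R)$, and let $D^+$ be one of its components. Fix a positive multiple $c$ of $4\,|L^\vee/L|$. For a multiple $M$ of $c$, put
$$K(M)=\{k\in O(\hL)\mid (k-1)\hL^\vee\subset M\hL\},\qquad K=K(c).$$
We work with the smooth complex variety
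$$X_K=H(\Q)\backslash D\times H(\A_f)/K .$$

A \emph{positive subspace} is a finite dimensional $\Q$-subspace $P\subset V_f$ on which $Q$ is $\Q$-valued and positive definite. We only consider those of dimension at most $n$. By the theorems of Hasse--Minkowski and Witt, $P=h^{-1}P_\Q$ for some $P_\Q\subset V$ and $h\in H(\A_f)$. The planes orthogonal to $P_\Q$ form a subdomain $D_{P_\Q}$. The sets $D_{P_\Q}\times hK$, for all such pairs $(P_\Q,h)$, map onto a special cycle in $X_K$, which depends only on the $K$-orbit of $P$. The complement $P^\perp\subset V_f$ is the adelization of a rational space of signature $(n-\dim P,2)$.

Let $x_1,\dots,x_j$ be a basis of the $\Z$-lattice $P_\Z=P\cap\hL^\vee$, and set
$$d(P)=\det\big(\tfrac12(x_a,x_b)\big),\qquad d(0)=1,\qquad A_P=\hL\cap P^\perp .$$
The numbers $d(P)$ have bounded denominators. The dual lattice $A_P^\vee$ is the orthogonal projection of $\hL^\vee$. The \emph{height} of a positive line $\fl\subset P^\perp$ is $Q(x)$, where $x$ generates $\fl\cap A_P^\vee$. Thus
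\begin{equation}\label{height}
\operatorname{height}(\fl)=d(P+\fl)/d(P).
\end{equation}
For $P\neq0$, let $N(P)$ be the maximum of $d(P)/d(P_0)$ over the hyperplanes $P_0\subset P$. Hermite's inequality for the dual of $P_\Z$ gives
\begin{equation}\label{hermite}
N(P)\gg d(P)^{1/\dim P}.
\end{equation}

An element of $K$ preserving $P$ acts on $P_\Z$ with finite order and trivially modulo $4$, so it fixes $P$ pointwise. We write $K_P$ and $K_P(M)$ for the stabilizers of $P$ in $K$ and $K(M)$. Note that $(k-1)A_P^\vee\subset MA_P$ for $k\in K_P(M)$.

\subsection{Orbits}
A tuple of vectors in a lattice is \emph{primitive} if it is a basis of a direct summand.

\begin{lem}\label{witt}
Two primitive tuples in $A_P^\vee$ that have the same Gram matrix and are congruent modulo $MA_P$ are conjugate under $K_P(M)$. The same holds locally at each prime $\ell$.
\end{lem}

\begin{proof}
Lift the tuples to $\hL^\vee$ with equal components in $P\otimes\A_f$, and adjoin a basis of $P_\Z$. This reduces us to $P=0$. If $\ell\nmid M$, the assertion is Witt's theorem for unimodular $\Z_\ell$-lattices, \cite[\S4]{Kn}.

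Suppose that $\ell\mid M$. Let the tuples be $(x_i)$ and $(x_i+\delta_i)$, with $\delta_i\in\ell^eL_\ell$, where $e\ge1$, and $e\ge2$ if $\ell=2$. Choose $x_i^*\in L_\ell$ dual to the $x_i$, and put $b_{ij}=(\delta_i,x_j)\in\ell^e\Z_\ell$. Since the Gram matrices agree, $b_{ii}$ and $b_{ij}+b_{ji}$ lie in $\ell^{2e}\Z_\ell$. With $(u\wedge v)(y)=(v,y)u-(u,y)v$, the skew endomorphism
$$Y=\sum_i\delta_i\wedge x_i^*+\sum_{i<j}b_{ij}\,x_i^*\wedge x_j^*$$
maps $L_\ell^\vee$ into $\ell^eL_\ell$ and satisfies $Yx_j\equiv\delta_j$ modulo $\ell^{2e}L_\ell$. The isometry $(1+Y/2)(1-Y/2)^{-1}$ therefore improves the congruence from $\ell^e$ to $\ell^{e+1}$. Iterate and pass to the limit.
\end{proof}

It follows that there are only finitely many $K$-orbits of positive subspaces with bounded $d(P)$.

From now on we fix $p\ge2$ and assume that
\begin{equation}\label{hyp}
n\ge2p-1,\qquad\text{or}\qquad n=2p-2\ \text{ and }\ (-1)^p\det V\in\Q^{\times2}.
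\end{equation}

\begin{lem}\label{plane}
If $\dim P=p-1$ and $\ell\nmid c$, then $A_{P,\ell}$ splits a unimodular hyperbolic plane $U$.
\end{lem}

\begin{proof}
By \eqref{hyp}, the unimodular lattice $L_\ell$ splits $U^p$. Every quadratic $\Z_\ell$-lattice of rank $p-1$ embeds primitively in $U^{p-1}$. By Witt's theorem, $P_\Z\otimes\Z_\ell$ can be moved into this summand.
\end{proof}

\section{Borcherds forms and higher Chow cycles}

\subsection{The Borcherds lift}
Let $\Gamma_1=\mathrm{Mp}_2(\Z)$, and let $\Gamma_\infty$ be the stabilizer of $\infty$. Write $e(t)=e^{2\pi it}$, $\tau=u+iv$ and $q=e(\tau)$. We also regard $e$ as a character of $\A_f/\hZ=\Q/\Z$.

Let $W$ be a rational quadratic space of signature $(n',2)$, with $1\le n'\le n$. An \emph{input} on $W_f$ is a weakly holomorphic modular form $F=\sum_m c_F(m)q^m$ of weight $1-\frac{n'}2$ for $\Gamma_1$, with values in the Weil representation $\rho$ on the Schwartz space $S(W_f)$. The convention is such that
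$$\langle F,\theta\rangle(\tau,z,h)=v\sum_{w\in W}F(\tau)(h^{-1}w)\,e\big(Q(w_{z^\perp})\tau+Q(w_z)\bar\tau\big)$$
is $\Gamma_1$-invariant. For an even lattice $A\subset W_f$, we say that $F$ has \emph{type} $A$ if its values lie in $S_A=\C[A^\vee/A]$. Every input is required to have some type. We write $O(q^{-t})$ for a series of pole order at most $t$. For a positive line $\fl$, put
$$\nu_F(\fl)=\sum_{0\ne w\in\fl}c_F(-Q(w))(w),\qquad \wt F=c_F(0)(0).$$
We call $\sum\nu_F(\fl)[\fl]$ the divisor of $F$. We say that $F$ is \emph{balanced} if $\wt F=0$.

Let $\Phi(F)$ be the regularized integral of $\langle F,\theta\rangle$. Suppose that $F$ is balanced and has sufficiently divisible integral coefficients. By \cite[Theorem~13.3]{B98} and the correction to \cite{B99}, there is a rational function $\Psi(F)$ on the Shimura variety of $W$ such that $\Phi(F)+\log|\Psi(F)|^2$ is locally constant. Its order along $D_\fl$ is $\nu_F(\fl)$; it is the square of the usual Borcherds form. The inputs of a given type have a basis with rational coefficients, \cite{McG}. Hence $\Psi$ extends linearly to all balanced inputs, with values in $(\C(Y)^\times/\C^\times)\otimes\C$ on each component $Y$.

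We write $F\sim F'$ if $\Phi(F)-\Phi(F')$ is locally constant away from the singularities. In that case $F$ and $F'$ have the same divisor and $\wt F=\wt F'$. If they are balanced, then $\Psi(F)=\Psi(F')$.

Suppose that $n'\ge2$ and that $x\in W_f$ spans a positive line. The \emph{contraction} of an input $G$ is the input on $x^\perp$ given by
$$r_x(G)(w)=\sum_{a\in\Q}G(\tau)(w+ax)\,q^{a^2Q(x)}.$$
It depends only on $\Q x$, and
\begin{equation}\label{wt}
\wt r_x(G)=\wt G+\nu_G(\Q x).
\end{equation}
If both terms on the right vanish, then $\Psi(G)$ restricts to $\Psi(r_x(G))$ on the special divisor of $x$. This follows from the factorization of the theta kernel, cf. \cite{Ma19} and \cite[\S2]{Ma26}.

\subsection{Prescribed principal parts}
A finite sum $\pi=\sum_{m>0}\ph_mq^{-m}$ is \emph{admissible} if each $\ph_m\in S(W_f)$ is even and supported where $Q\equiv m$ modulo $\hZ$. The important feature of the next lemma is that its bound does not depend on the level.

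\begin{lem}\label{sturm}
There is a constant $t_0\ge1$, depending only on $n$, with the following properties.

(i) Fix a weight $\kappa\ge1-\frac n2$ and a representation of $\Gamma_1$ with finite image. For every $\Gamma_\infty$-invariant formal Puiseux series $h$ of this weight and representation, there is a weakly holomorphic form equal to $h+O(q^{-t_0})$.

(ii) Let $n'\ge2$. For every even lattice $A$ and every admissible $\pi$ with values in $S_A$, there is an input $F=\pi+O(q^{-t_0})$ of type $A$, with any prescribed value of $\wt F$.
\end{lem}

\begin{proof}
By Serre duality, \cite[Theorem~3.1]{B99}, a principal part together with a constant term comes from a weakly holomorphic form exactly when it pairs to zero with the holomorphic forms of weight $k=2-\kappa$ for the dual representation. Such a form $f$ is zero if it vanishes to order greater than $k/12$. To see this, apply the valence formula to the product of the $\Gamma_1$-translates of one component. So the coefficients of index at most $k/12$ span the dual of this space, which proves (i).

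For (ii), we need the coefficients of index at most $t_0$ to span even when the constant coefficient of the zero coset is omitted. If they do not, there is an $f$ of weight $k=1+\frac{n'}2$ which agrees up to order $t_0$ with the basis vector $\ph_0$ of the zero coset. The form $f\wedge f'$ has weight $2k+2$ and order greater than $t_0$, so it vanishes if $t_0\ge(k+1)/6$. Then $f=g\ph_0$, where $g$ is a scalar form whose character is trivial on translations, and hence trivial. The scalar forms of weight $k$ and level one form a finite dimensional space that does not contain $1$. This gives a contradiction when $t_0$ is large in terms of $n$.
\end{proof}

\begin{cor}\label{coset}
Suppose that $\dim P_0=p-2$. Let $M$ be a square divisible by $c$, let $\cC\in A_{P_0}^\vee/MA_{P_0}$, and let $N\in\Q_{>0}$. There is a balanced $K_{P_0}(M)$-invariant input $G(N,\cC)$ on $P_0^\perp$ with divisor
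$$\sum_{x\in\cC,\ Q(x)=N}[\Q x]\ +\ (\text{lines of height at most }t_0M).$$
\end{cor}

\begin{proof}
We may assume that $\cC$ contains a vector with $Q(x)=N$. Apply Lemma~\ref{sturm}(ii) to the lattice $\sqrt M\,A_{P_0}$ and to $\pi=\ph\,q^{-N/M}$, where $\ph$ is the even part of $w\mapsto1_\cC(\sqrt M\,w)$. The other poles involve vectors $w\in M^{-1/2}A_{P_0}^\vee$ with $Q(w)\le t_0$.
\end{proof}

\subsection{The finiteness theorem}
A \emph{Borcherds chain} is a family $\xi=(F_P)$, indexed by the positive subspaces of dimension $p-1$, where $F_P$ is a balanced input on $P^\perp$. We require that $F_{kP}=kF_P$ for $k\in K$, and that $F_P=0$ outside finitely many orbits. Place the function $\Psi(F_P)$ on $D_{P_\Q}\times hK$ whenever $P=h^{-1}P_\Q$. This descends to a sum $\sum(Z_i,f_i)$ on $X_K$, with the $f_i$ taken modulo constants.

A \emph{flag} is a pair $(P,P')$ of positive subspaces $P\subset P'$ of dimensions $p-1$ and $p$. Its multiplicity in $\xi$ is
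$$m_\xi(P,P')=\nu_{F_P}(P'\cap P^\perp).$$
The condition $\sum\operatorname{div}f_i=0$ says that
\begin{equation}\label{cycle}
\sum_{P\subset P'}m_\xi(P,P')=0\qquad\text{for all }P'.
\end{equation}
A chain satisfying \eqref{cycle} is a \emph{Borcherds cycle}. It has a well defined class in $\CH^p(X_K,1)_{\ind}$.

\begin{theo}\label{main}
Assume \eqref{hyp}. The classes of Borcherds cycles form a finite dimensional subspace of $\CH^p(X_K,1)_{\ind}$. More precisely, there is a constant $\delta_0$, depending only on $L$, $c$ and $p$, such that each of these classes is represented by a Borcherds cycle with $F_P=0$ whenever $d(P)>\delta_0$.
\end{theo}

\subsection{Symbols}
Let $\dim P_0=p-2$, and let $G$ and $G'$ be balanced inputs on $P_0^\perp$, fixed by an open subgroup $K'\subset K_{P_0}$. The Steinberg symbol $\{\Psi(G),\Psi(G')\}$ lives on the Shimura variety of level $K'$ attached to $P_0^\perp$. Up to constants and an overall sign, its tame symbol along the divisor of $x$ is the Borcherds lift of
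\begin{equation}\label{tame}
r_x\big(\nu_G(\Q x)\,G'-\nu_{G'}(\Q x)\,G\big).
\end{equation}
Attach this input to $P_0+\Q x$, and sum the translates of the resulting family over $K/K'$. Only finitely many terms contribute at each $P$. We obtain a Borcherds chain $\partial\{G,G'\}$, which is the direct image of the tame symbol in $X_K$. Tame symbols commute with norms, so $\partial\{G,G'\}$ is a Borcherds cycle of class zero. We call linear combinations of such cycles \emph{boundaries}.

Let $\Pi\subset P_0^\perp$ be a positive plane and $\fl\subset\Pi$ a line. Before the summation over $K/K'$, the multiplicity of the flag $(P_0+\fl,P_0+\Pi)$ is
\begin{equation}\label{mult}
\sum_{\fl'\subset\Pi,\ \fl'\ne\fl}\big(\nu_G(\fl)\,\nu_{G'}(\fl')-\nu_{G'}(\fl)\,\nu_G(\fl')\big).
\end{equation}

\section{Reduction of the level}

The inputs occurring in a boundary can have arbitrarily large level. They can also have poles of high order that do not contribute to the divisor. The following result removes both defects.

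\begin{prop}\label{level}
There are an integer $c_1$ and a constant $t_1$, depending only on $c$ and $n$, with the following property. Let $\dim P=p-1$, and let $F$ be a $K_P$-invariant input on $P^\perp$ whose divisor involves only lines of height at most $B$. Then $F\sim F'$ for a $K_P$-invariant input $F'$ of type $c_1A_P$ and pole order at most $\max(B,t_1)$.
\end{prop}

\subsection{Changes of variable}
We need inputs for congruence subgroups $\Gamma'\subset\Gamma_1$. The average $\Av F$ of such a form over $\Gamma'\backslash\Gamma_1$ is an ordinary input. For $g(\tau)=a^2\tau+b$, with $a\in\Q_{>0}$ and $b\in\Q$, put
$$F^g(\tau)(w)=a^2\,e\big(b\,Q(w/a)\big)\,F(g\tau)(w/a).$$
This is an input for $\Gamma_1\cap g^{-1}\Gamma'g$, and $\langle F^g,\theta\rangle(\tau)=\langle F,\theta\rangle(g\tau)$. The lift $\Phi(\Av F)$ is a fixed multiple of the regularized mean value of $\langle F,\theta\rangle$. Changing the coordinates at the cusps alters this by a constant, coming from the term $w=0$. Hence
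\begin{equation}\label{move}
\Av F^g\sim\Av F .
\end{equation}
On principal parts, define
$$g*(\ph\,q^{-m})=e\big(b(Q(w/a)-m)\big)\,\ph(w/a)\,q^{-a^2m}.$$
Let $\pi\mapsto\pi^\natural$ denote the average over $\Gamma_\infty$, that is, the projection onto admissible principal parts.

\begin{lem}\label{null}
Given $g$ and a positive integer $c'$, there are $c''$ and $t$, depending only on $g$, $c'$ and $n$, as follows. For every even lattice $A$ and every admissible $\pi$ with values in $S_{c'A}$, there is an input $R\sim0$ of type $c''A$ with
$$R=\pi-(g*\pi)^\natural+O(q^{-t}).$$
\end{lem}

\begin{proof}
Let $\Gamma'=\Gamma_1\cap g\Gamma_1g^{-1}$. Let $i$ be its index and $w_\infty$ its width at $\infty$. Lemma~\ref{sturm}(i), applied to the representation induced from $\Gamma'$, gives an input $F$ for $\Gamma'$ of type $c'A$ which is $\pi+O(q^{-t_0})$ at $\infty$ and $O(q^{-t_0})$ at the other cusps. Then
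$$\Av F=(w_\infty/i)\,\pi+O(q^{-t_0}).$$
The group $g^{-1}\Gamma'g\subset\Gamma_1$ has index $i$ and width $w_\infty/a^2$. The form $F^g$ is $a^2(g*\pi)+O(q^{-t})$ at $\infty$ and $O(q^{-t})$ at the other cusps, where $t\ge t_0$ depends only on $g$ and $t_0$. Therefore
$$\Av F^g=(w_\infty/i)\,(g*\pi)^\natural+O(q^{-t}).$$
Take $R=(i/w_\infty)(\Av F-\Av F^g)$.
\end{proof}

\subsection{Proof of Proposition \ref{level}}
Write $A=A_P$. We first claim that every $K_P$-invariant Schwartz function on $P^\perp$ is a linear combination of functions
\begin{equation}\label{gens}
w\mapsto e(bQ(w))\,\psi(aw),\qquad a\in\Q_{>0},\quad b\in\Q,\quad\psi\in S_{cA}.
\end{equation}
Since $\A_f^\times=\Q_{>0}\hZ^\times$ and $\Q$ is dense in $\A_f$, this can be checked one prime at a time. After subtracting a multiple of $1_{A_\ell^\vee}$, we may assume that the function vanishes near $0$. After decomposing and rescaling, we may assume that it is supported on the compact set of primitive vectors of $A_\ell^\vee$. By Lemma~\ref{witt}, it is then a function of $w$ modulo $cA_\ell$ and of $Q(w)$, and by compactness it is locally constant in $Q(w)$. Fourier expansion in $Q(w)$ proves the claim.

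By \eqref{gens}, we have $F=\sum_jF_j^{g_j}$, where each $F_j$ is a scalar weakly holomorphic form times an element of $S_{cA}$. By \eqref{move}, $F\sim\sum_j\Av F_j$. So we may replace $F$ by an input of type $cA$.

We now modify its principal part by Lemma~\ref{null}, in three steps.

(1) Use $a=c$ and $b=0$. The coefficients are now supported in $A^\vee$ and invariant under $c^2A$.

(2) For a term $\ph\,q^{-m}$ with $m>1$ and a prime $\ell\mid c$, apply $a=1/\ell$ and $b=0$ to the part $1_{\ell A^\vee}\ph\,q^{-m}$. This preserves the properties in (1) and divides the order of that part by $\ell^2$. After finitely many such operations, every term with $m>1$ is supported on vectors that are primitive at all $\ell\mid c$.

(3) Use $a=1$, and average over $b\in c^{-2}\Z/\Z$. This multiplies the coefficient of $q^{-m}$ by the characteristic function of $Q\equiv m$ modulo $c^2\hZ$.

Only a fixed finite set of $g$'s has been used, always with $c'=c^2$. We therefore obtain an input $F'\sim F$ of type $c_1A$ which is the sum of the modified terms and of $O(q^{-t})$. Here $c_1$ and $t\ge1$ depend only on $c$ and $n$.

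Put $t_1=c_1^2t$. Suppose that the pole order $m$ of $F'$ exceeds $t_1$, and choose $w_0$ with $c_{F'}(-m)(w_0)\ne0$. There is a primitive vector $w\in w_0+c^2A$ with $Q(w)=m$. Indeed, if $\ell\mid c$, choose $y\in A_\ell$ with $(w_0,y)=1$. Then
$$Q(w_0+c^2sy)=Q(w_0)+c^2\big(s+c^2s^2Q(y)\big),\qquad s\in\Z_\ell,$$
takes every value in $Q(w_0)+c^2\Z_\ell$. If $\ell\nmid c$, replace the component of $w_0$ in the hyperbolic plane of Lemma~\ref{plane} by a primitive vector of the required norm. By construction, $c_{F'}(-m)(w)=c_{F'}(-m)(w_0)$.

A multiple $aw$ can contribute to $\nu_{F'}(\Q w)$ only if $a\in c_1^{-1}\Z$. Then $a^2m>t$, so the coefficient in question is supported in $A^\vee$, and $a\in\Z$. By maximality of $m$, we have $a=\pm1$. Hence
$$\nu_{F'}(\Q w)=2\,c_{F'}(-m)(w)\ne0,$$
and $m\le B$. Finally, average $F'$ over $K_P$. \qed

\section{Division by theta series}

In this section, $A$ is any even lattice in $W_f$, with $2\le n'\le n$, and heights are taken with respect to $A^\vee$. Let $x\in A^\vee$ be a primitive vector with $Q(x)=N\in\Q_{>0}$, and put $A_x=A\cap x^\perp$.

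\begin{prop}\label{division}
Fix $C>0$ and an integer $J\ge24t_0+2$. Suppose that $N$ is large in terms of $C$ and $J$. Let $F$ be an input on $x^\perp$ of type $A_x$ and pole order at most $CN^{2/3}$. Then
$$F=\sum_{1\le d\le\sqrt{3N/J}}r_x(G_d),$$
where $G_d$ is an input on $W_f$ of type $dA$ whose divisor involves only lines of height at most $N/2$.
\end{prop}

\subsection{Theta translates}
For $\alpha=(\lambda,\mu)\in\Q^2$, a function $f(\tau,\zeta)$ and $\ph\in S(W_f)$, put
\begin{align*}
(f|_m[\alpha])(\tau,\zeta)&=e(m\lambda^2\tau+2m\lambda\zeta+m\lambda\mu)\,f(\tau,\zeta+\lambda\tau+\mu),\\
([\alpha]\ph)(y)&=e\big(\mu(x,y)-N\lambda\mu\big)\,\ph(y-\lambda x),\\
r_{\tau,\zeta}(\ph)(w)&=\sum_{a\in\Q}\ph(w+ax)\,q^{Na^2}e(2Na\zeta),\qquad w\in x^\perp .
\end{align*}
Thus $r_{\tau,0}=r_x$, and a substitution gives
\begin{equation}\label{heis}
r_{\tau,\zeta}([\alpha]\ph)=r_{\tau,\zeta}(\ph)|_N[\alpha].
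\end{equation}
The map $r_{\tau,\zeta}$ is a Jacobi form of weight $\frac12$ and index $N$ which intertwines the two Weil representations, and the function $r_{\tau,\zeta}(\ph)$ determines $\ph$. Hence $\rho(\Gamma_1)$ normalizes the operators $[\alpha]$ according to the law of the Jacobi group.

The space $S_A$ is stable under $[\Z^2]$, so $S_z=[z]S_A$ is well defined for $z\in(\Q/\Z)^2$. Its elements are supported in $A^\vee+\lambda x$, and translations by $A$ act on them through the character $e(\mu(x,\cdot))$. Since $x$ is primitive, the sum of the $S_z$ is direct. The group $\Gamma_1$ permutes these spaces, and $S_z\subset S_{dA}$ if $z$ has order $d$. For a finite set $\Sigma$, put $S_\Sigma=\bigoplus_{z\in\Sigma}S_z$. By \eqref{heis}, $r_{\tau,0}$ maps $S_\Sigma$ into $S_{A_x}$. We will use the following observation:
\begin{equation}\label{cost}
\begin{gathered}
\text{if $\lambda$ has denominator $s$, a pole of order at most $t$ with values in $S_z$}\\
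\text{contributes only lines of height at most $s^2t$.}
\end{gathered}
\end{equation}

Every $w\in A_x^\vee$ has a lift $w+a_0x\in A^\vee$ with $a_0\in\Q$. Let $\ph$ be the characteristic function of the coset of this lift. Since $(x,A)=\hZ$, we have
\begin{equation}\label{single}
r_{\tau,\zeta}(\ph)=\sum_{a\in a_0+\frac1{2N}\Z}1_{w_a+A_x}\,q^{Na^2}e(2Na\zeta),\qquad w_{a_0}=w,
\end{equation}
for suitable $w_a\in A_x^\vee$. Also, $\dim S_{A_x}=2N\dim S_A$.

\subsection{Syzygies}
For a function $f(\zeta)$ with values in $S(W_f)$, put $T_\alpha f=[\alpha](f|_{-N}[\alpha])$. The two cocycles cancel, so this is an action of $\Q^2$. For fixed $\tau$, the $S_A$-valued functions invariant under $\Z^2$ are the sections of a vector bundle $\cV$ on $\C/(\Z\tau+\Z)$. A sublattice of finite index in $\Z^2$ acts on $S_A$ by scalars. So the pullback of $\cV$ under an isogeny is a sum of copies of one line bundle, and $\cV$ is semistable of slope $-2N$. By \eqref{heis}, $r_{\tau,\zeta}$ is a map from $\cV$ to the trivial bundle with fiber $S_{A_x}$.

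View $\Sigma$ as a reduced divisor of torsion points. For $f\in H^0(\cV(\Sigma))$, set
$$\Res f=\sum_{z\in\Sigma}\operatorname{res}_{\zeta=0}(T_zf)\in S_\Sigma .$$

\begin{lem}\label{exact}
If $|\Sigma|>2N$, then, for every $\tau$, the sequence
$$0\longrightarrow H^0(\cV(\Sigma))\overset{\Res}{\longrightarrow}S_\Sigma\overset{r_{\tau,0}}{\longrightarrow}S_{A_x}\longrightarrow0$$
is exact.
\end{lem}

\begin{proof}
The composite is the sum of the residues of the elliptic function $r_{\tau,\zeta}(f(\zeta))$, so it vanishes. The first map is injective because $H^0(\cV)=0$. A linear form on $S_{A_x}$ that kills the image of $S_\Sigma$ gives a section of $\cV^\vee(-\Sigma)$. This bundle has negative slope, so the section is zero, and then the linear form is zero by \eqref{single}. Finally, $h^0(\cV(\Sigma))=(|\Sigma|-2N)\dim S_A$ by Riemann--Roch, so the dimensions match.
\end{proof}

Since $N$ is large, there are distinct primes $M_1,\dots,M_J$ with $5N/2J\le M_i^2\le3N/J$. Let $\Sigma_0$ be the union of the groups of $M_i$-torsion points. Then
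$$|\Sigma_0|=\sum_iM_i^2-J+1>2N.$$
Write $\vartheta(\zeta)=\vartheta_1(\zeta,\tau)$ for the odd Jacobi theta function. The theta quotient
\begin{equation}\label{block}
R_{\Sigma_0}=\left(\frac{\vartheta(\zeta)}{\eta}\right)^{J-1}\ \prod_{i=1}^J\left(\frac{\vartheta(M_i\zeta)}{\eta}\right)^{-1}
\end{equation}
has weight $0$ and divisor $-\Sigma_0$. For $\Sigma=\Sigma_0\cup\{z\}$ with $z\notin\Sigma_0$, choose $\alpha$ representing $-z$, and put
$$R_\Sigma=R_{\Sigma_0}\cdot\eta\,/\,(\vartheta|_{1/2}[\alpha]).$$

Let $\Sigma$ be any of these sets, including $\Sigma_0$, and put $m=\frac12|\Sigma|-N>0$. A section of $\cV(\Sigma)$ is $R_\Sigma$ times an entire $S_A$-valued function. Under $|_m[\Z^2]$, this function transforms by a finite group of matrices that is independent of $\tau$. Fourier expansion shows that the sections are the functions
\begin{equation}\label{basis}
R_\Sigma(\tau,\zeta)\sum_{a\in\Q}\psi(a)\,q^{ma^2}e(2ma\zeta),
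\end{equation}
where $\psi$ runs over a finite dimensional subspace of $S(\A_f)\otimes S_A$, independent of $\tau$. Let $\cR_\Sigma$ be the space of functions \eqref{basis}.

\begin{lem}\label{order}
For $f\in\cR_\Sigma$, we have $\Res f=O(q^{-J/8-1/12})$.
\end{lem}

\begin{proof}
Let $B_2$ be the periodic Bernoulli function, so that $-\frac1{12}\le B_2\le\frac16$. Consider the translate of $\vartheta(M\zeta)/\eta$ by $[(\lambda,\mu)]$. By the triple product formula, its leading Taylor coefficient at $\zeta=0$ has $q$-order exactly $\frac12B_2(M\lambda)$. The factors in \eqref{block} therefore contribute at least
$$-\frac{J-1}{24}-\frac J{12}\ge-\frac J8,$$
and the possible extra factor contributes at least $-\frac1{12}$. All translates of the theta series in \eqref{basis} have nonnegative order.
\end{proof}

Let $\Sigma_1\supset\Sigma_0$ be a finite $\Gamma_1$-stable set, and put
$$\cR=\cR_{\Sigma_0}\oplus\bigoplus_{z\in\Sigma_1-\Sigma_0}\cR_{\Sigma_0\cup\{z\}}.$$
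The operators $f\mapsto\rho(\gamma)^{-1}(f|_{1/2,-N}\gamma)$ permute the summands. By the transformation laws of theta series, they define a representation of $\Gamma_1$ with finite image. The map $\Res$ is equivariant and lowers the weight by one. Since $S_{\Sigma_0}$ already surjects onto $S_{A_x}$, Lemma~\ref{exact} shows that
\begin{equation}\label{syz}
\cR\overset{\Res}{\longrightarrow}S_{\Sigma_1}\overset{r_x}{\longrightarrow}S_{A_x}\longrightarrow0
\end{equation}
is exact for every $\tau$. Ranks are detected by minors, so \eqref{syz} is also exact over the field of Puiseux series in $q$.

\subsection{A solution at the cusp}

\begin{lem}\label{formal}
There is a $\Gamma_\infty$-invariant formal series $G^\infty=\sum_zG^\infty_z$, with $G_z^\infty$ valued in $S_z$, such that $r_x(G^\infty)=F$. Only points $z$ of order $O(N^{11/24})$ occur. If the first coordinate of $z$ has denominator $s$, then $G_z^\infty$ has pole order at most $(C+1)N^{5/6}/s^2$.
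\end{lem}

\begin{proof}
Put $Y=N^{1/12}$, and fix $w$, $a_0$ and $\ph$ as in \eqref{single}. By Dirichlet's theorem, there is a rational number $\lambda$ of denominator $s\le Y$ with $|a_0+\lambda|\le1/(sY)$. We have
$$r_x([(\lambda,\mu)]\ph)=e(N\lambda\mu)\sum_{a\in a_0+\frac1{2N}\Z}e(2Na\mu)\,q^{N(a+\lambda)^2}\,1_{w_a+A_x}.$$
The condition $|a+\lambda|\le1/(sY)$ selects at most $5N/(sY)$ consecutive values of $a$. For an integer $M\ge1$, there are $\gg sM^2$ elements $\mu\in\Q/\Z$ for which $s\mu$ has order at most $M$. So we can choose as many distinct $\mu$ as there are selected values of $a$, with all the points $(\lambda,\mu)$ of order
$$O\big(\sqrt{N/Y}+Y\big)=O(N^{11/24}).$$
By Vandermonde's determinant, some linear combination of these translates has coefficient $1$ at $a_0$ and coefficient $0$ at the other selected values. Multiply it by $q^{-N(a_0+\lambda)^2}$. We obtain an element $u_w$, of pole order at most $N/(sY)^2$, with
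$$r_x(u_w)=1_{w+A_x}+(\text{positive powers of }q).$$

The matrix of the $r_x(u_w)$, for $w\in A_x^\vee/A_x$, is invertible over the ring of series without poles. Hence $F=\sum_wf_w\,r_x(u_w)$, where the $f_w$ have pole order at most $CN^{2/3}$. The series $\sum_wf_wu_w$ satisfies the required bounds, because $s^2CN^{2/3}+N/Y^2\le(C+1)N^{5/6}$. Averaging over $\Gamma_\infty$ preserves them.
\end{proof}

\subsection{Proof of Proposition \ref{division}}
Let $\Sigma_1$ be the set of all points of order at most $\sqrt{3N/J}$. It contains $\Sigma_0$ and, for large $N$, the points that occur in Lemma~\ref{formal}.

On an affine modular curve of sufficiently high level, the last map in \eqref{syz} is a surjection of algebraic vector bundles. So $F$ has a weakly holomorphic preimage. After averaging over $\Gamma_1$, we get an $S_{\Sigma_1}$-valued input $G'$ with $r_x(G')=F$.

By \eqref{syz}, $G^\infty-G'=\Res h$ for a formal series $h$ with values in $\cR$, which we may take to be $\Gamma_\infty$-invariant. Lemma~\ref{sturm}(i) gives a weakly holomorphic form $h'=h+O(q^{-t_0})$ of weight $\frac32-\frac{n'}2$. Then $G=G'+\Res h'$ is an input with $r_x(G)=F$. By Lemma~\ref{order},
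$$G=G^\infty+O(q^{-t}),\qquad t=\frac J8+\frac1{12}+t_0 .$$
Let $G_d$ be the component of $G$ in the sum of the $S_z$ with $z$ of order $d$. This is an input of type $dA$. By \eqref{cost}, the lines in its divisor have height at most the larger of $(C+1)N^{5/6}$ and
$$\frac{3N}J\,t=\frac{3N}8+\frac{3N}J\Big(t_0+\frac1{12}\Big)\le\frac N2 .$$
This proves the proposition. \qed

\section{Reduction of a cycle}

Let $\xi=(F_P)$ be a Borcherds cycle with $F_P=0$ for $d(P)>\delta$. Call $P$, or a flag $(P,P')$, \emph{extreme} if $d(P)=\delta$. We show that, if $\delta$ is large in terms of $L$, $c$ and $p$, the extreme terms can be removed without changing the class of $\xi$. No boundary used below involves a $P$ with $d(P)>\delta$. By \eqref{hermite}, $N(P)$ is large for every extreme $P$.

\subsection{Shrinking the divisor}
We start with an interpolation statement. The number of roots of unity of order $e^2$, with $e\le E$, is $\sum_{e\le E}e\,\phi(e)\gg E^3$. By Vandermonde's determinant, for $N\ge1$, any function on the integers of $[-4N,4N]$ is therefore a linear combination of functions $b\mapsto\omega^b$, where $\omega$ has order $e^2$ and $e\ll N^{1/3}$. Fix $C_0$, depending only on $c$ and $t_0$, such that
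\begin{equation}\label{C0}
t_0\,(ce)^2\le C_0N^{2/3}
\end{equation}
for these $e$.

\begin{prop}\label{shrink}
After a boundary is subtracted from $\xi$, the divisor of $F_P$ involves only lines of height at most $C_0N(P)^{2/3}$, for every extreme $P$.
\end{prop}

\begin{proof}
Call an extreme flag $(P,P')$ \emph{bad} if $d(P')/\delta>C_0N(P)^{2/3}$. Among the bad flags of nonzero multiplicity, choose one with $d(P')$ maximal. We will make the multiplicities of all extreme flags in this $P'$ vanish. Apart from their $K$-translates, the only bad flags affected will have a smaller value of $d(P')$. There are finitely many orbits with bounded $d(P')$, so the proposition follows by induction.

There are two cases.

(a) The space $P'$ contains a hyperplane $P_1$ with $d(P_1)<\delta$.

(b) It does not. Then \eqref{cycle} shows that $m_\xi(\cdot,P')$ is a linear combination of differences $[P,P']-[P_1,P']$, with $P\ne P_1$ both extreme.

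In either case, take any extreme $P\subset P'$ and a $P_1$ as indicated. It suffices to construct a boundary whose extreme multiplicities agree with those of
\begin{equation}\label{target}
\sum_{k\in K/K_{P'}}k\big([P,P']-[P_1,P']\big),
\end{equation}
except at flags that are not bad or have smaller $d(P')$.

Let $P_0=P\cap P_1$ and $A=A_{P_0}$. Let $x$ and $y$ be primitive vectors of $A^\vee$ with $P=P_0+\Q x$ and $P_1=P_0+\Q y$. Put $N=Q(x)=\delta/d(P_0)$, so that $Q(y)\le N$. If $x,y$ is not a basis of the rank two lattice $P'\cap A^\vee$, then $x$ can be completed to a basis by a vector $y'$ with $Q(y')\le\frac14Q(y)+\frac14N<N$. This is impossible in case (b), and in case (a) we replace $y$ by $y'$. So we may assume that $x,y$ is a primitive pair. Since $N\ge Q(y)\ge d(P')/\delta$, the number $N$ is large.

Consider pairs $x',y'$ congruent to $x,y$ modulo $cA$, with $Q(x')=N$ and $Q(y')=Q(y)$. If such a pair spans a positive plane, then $b=(x',y')-(x,y)$ is an integer with $|b|\le4N$. Interpolate the characteristic function of $b=0$ as above. If $\omega$ has order $e^2$, then $\omega^b$ depends only on $x'$ and $y'$ modulo $(ce)^2A$. We obtain numbers $\gamma_i$ and cosets $\cC_i\subset x+cA$ and $\cC_i'\subset y+cA$, with moduli of the form $(ce)^2$, such that
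$$\sum_i\gamma_i\,1_{\cC_i}(x')\,1_{\cC_i'}(y')=\begin{cases}1&\text{if }b=0,\\0&\text{otherwise,}\end{cases}$$
for all these pairs spanning a positive plane. With the inputs of Corollary~\ref{coset} and a common group $K'$, form the boundary
$$\sum_i\gamma_i\ \partial\{G(N,\cC_i),\,G(Q(y),\cC_i')\}.$$

We compute its multiplicities by \eqref{mult}. The main terms of the two divisors contribute
$$\sum_{x',y'}\big([P_0+\Q x',\,P_0+\Q x'+\Q y']-[P_0+\Q y',\,P_0+\Q x'+\Q y']\big),$$
where $x',y'$ runs over the pairs congruent to $x,y$ modulo $cA$ with the same Gram matrix. By Lemma~\ref{witt}, the primitive pairs form a single $K_{P_0}$-orbit. After summation over $K/K'$, they give a positive multiple of \eqref{target}. The other pairs give flags with smaller $d(P')$.

Every remaining term involves a line $\fl$ of height at most $C_0N^{2/3}<N$, by \eqref{C0}. So $d(P_0+\fl)<\delta$. If such a term contributes to an extreme flag $(\tilde P,\tilde P')$, then $\tilde P'=\tilde P+\fl$. Orthogonal projection and \eqref{height} give
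$$d(\tilde P')/\delta\le C_0N^{2/3}\le C_0N(\tilde P)^{2/3},$$
so this flag is not bad.

To conclude, form the linear combination of these boundaries prescribed by the original multiplicities $m_\xi(\cdot,P')$, and subtract it from $\xi$. The terms \eqref{target} cancel all the original extreme multiplicities in $P'$. The remaining terms can reintroduce only flags that are not bad or have smaller $d(P')$. In particular, no bad flag in the orbit of $P'$ is left, and this is all that the induction requires.
\end{proof}

\subsection{Removing an extreme term}
Assume that $\xi$ is as in Proposition~\ref{shrink}, and let $P$ be extreme. Choose a hyperplane $P_0\subset P$ with $\delta/d(P_0)=N(P)=:N$. Put $A=A_{P_0}$, and write $P=P_0+\Q x$ with $x\in A^\vee$ primitive. By Proposition~\ref{level}, we may assume that $F_P$ has type $c_1A_P$ and pole order at most $C_0N^{2/3}$.

Take $J=\lceil6c^2t_0\rceil$, and apply Proposition~\ref{division} to the lattice $c_1A$ and the primitive vector $x/c_1$ of its dual. Passing from $A$ to $c_1A$ divides $N$ and all heights by $c_1^2$. Returning to heights with respect to $A^\vee$, we obtain
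\begin{equation}\label{lift}
F_P=\sum_dr_x(G_d),\qquad c_1d\le\sqrt{3N/J},
\end{equation}
where $G_d$ has type $c_1dA$ and its divisor involves only lines of height at most $N/2$.

In particular, $\nu_{G_d}(\Q x)=0$, so that $\sum_d\wt G_d=0$ by \eqref{wt}. Lemma~\ref{sturm}(ii) gives an input $G_0=O(q^{-t_0})$ of type $A$ with $\wt G_0=1$. Replace each $G_d$ by $G_d-(\wt G_d)G_0$. Then the $G_d$ are balanced, and \eqref{lift} and the bound on the heights still hold.

Fix $d$, and put $M=(cc_1d)^2$, $K'=K_{P_0}(M)$ and $\cC=x+MA$. The group $K'$ acts trivially on $S_{c_1dA}$, so it fixes $G_d$. Moreover,
$$t_0M\le3c^2t_0N/J\le N/2 .$$
Consider the boundary $\partial\{G(N,\cC),G_d\}$. In the divisors of its two inputs, the only lines of height at least $N$ are those spanned by the primitive vectors $x'\in\cC$ with $Q(x')=N$. These have multiplicity one in $G(N,\cC)$, and they form a single $K'$-orbit by Lemma~\ref{witt}.

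By \eqref{tame}, this boundary is supported on the orbit of $P$ and on subspaces $\tilde P$ with $d(\tilde P)<\delta$. Its input at $P$ is a positive multiple of the $K_P$-average of $r_x(G_d)$. Divide by this multiple and sum over $d$. Since $F_P$ is $K_P$-invariant, \eqref{lift} shows that the resulting boundary has input $F_P$ at $P$. Subtracting it removes the orbit of $P$ from $\xi$ and leaves the other extreme terms unchanged.

\subsection{Proof of Theorem \ref{main}}
The values $d(P)$ form a discrete set, so finitely many of the preceding steps produce a cycle with $F_P=0$ for $d(P)>\delta_0$. All such cycles are supported on one finite union $Z=\bigcup Z_i$ of irreducible subvarieties of codimension $p-1$. Let $Z_i^\circ$ be the part of $Z_i$ in the smooth locus of $Z$. If $\sum(Z_i,f_i)$ is a cycle, then the divisor of $f_i$ on $Z_i^\circ$ is zero, so
$$f_i\in\big(\mathcal O(Z_i^\circ)^\times/\C^\times\big)\otimes\C .$$
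These spaces are finite dimensional. \qed

\section{Comparison and examples}

\subsection{Connected modular varieties}
Let $\Gamma\subset O(L)$ be a congruence subgroup preserving $D^+$, and let $X=\Gamma\backslash D^+$. The cycles in the complex of \cite{Ma26} have the following form. Each $Z_i$ comes from a positive definite subspace $P\subset V$, and $f_i$ is the Borcherds lift of an input of type $L\cap P^\perp$. The inputs on different $Z_i$ are chosen independently.

\begin{cor}\label{classical}
If $n\ge2p-1$, these cycles span a finite dimensional subspace of $\CH^p(X,1)_{\ind}$.
\end{cor}

\begin{proof}
Let $\Gamma_K$ be the stabilizer of $D^+$ in $H(\Q)\cap K$. Choose $c$ so divisible that $\Gamma_K\subset\Gamma$, and that $K_\ell$ lies in the image of $\Spin(V)(\Q_\ell)$ for $\ell\mid c$. Then $\Gamma_K\backslash D^+$ is a component of $X_K$. Each of our cycles is the direct image of a cycle of the same kind on this component, namely a multiple of its pullback. So it suffices to extend such a cycle to a Borcherds cycle on $X_K$.

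For $P\subset V$ of dimension at most $p$, the space $P^\perp$ is indefinite and has dimension at least $3$. Hence its isometries realize all determinants and spinor norms, over $\Q$ and over $\A_f$, and its spin group has strong approximation. We deduce two facts.

First, every positive subspace $h^{-1}P_\Q$ of dimension at most $p$ is $K$-conjugate to a subspace of $V$. Indeed, after multiplying $h$ on the left by an isometry of $P_\Q^\perp$, we may assume that it comes from $\Spin(V)(\A_f)$. Then $h\in H(\Q)K$.

Second, if $P$ and $kP$ are subspaces of $V$ of dimension $p-1$, with $k\in K$, then $k\in\Gamma_KK_P$. By Lemma~\ref{plane}, we may modify $k$ by an element of $K_P$ so that it comes from $\Spin(V)(\A_f)$. By Witt's theorem, there is a $\gamma$ coming from $\Spin(V)(\Q)$ which agrees with $k$ on $P$. Strong approximation for $\Spin(P^\perp)$ gives $\gamma^{-1}k=\gamma'k'$, with $\gamma'$ coming from $\Spin(P^\perp)(\Q)$ and $k'\in K_P$. Then $\gamma\gamma'\in\Gamma_K$.

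An input of type $A_P$ is $K_P$-invariant. By the second fact, the inputs attached to representatives of the $\Gamma_K$-orbits extend to a $K$-equivariant family. By the first, it is enough to check \eqref{cycle} for $P'\subset V$, where it holds by assumption. Now apply Theorem~\ref{main}.
\end{proof}

\subsection{Proof of Theorem A}
Let $P\subset V$ be positive definite of dimension $p-1$, and put $L^P=L\cap P^\perp$. The intersection of $L^P$ with the given unimodular sublattice is primitive of corank at most $p-1$ in it. So, modulo any prime, the bilinear form on $L^P$ has rank at least $2p+4-2(p-1)=6$. An indefinite even lattice splits a unimodular hyperbolic plane if its rank exceeds the number of generators of its discriminant group by at least $3$, \cite[Corollary~1.13.5]{Ni}. Hence $L^P$ splits two such planes.

Pull a cycle supported on special subvarieties back to $D^+$, and let $f_P$ be the resulting function on $D_P\cap D^+$. It is invariant under the discriminant kernel of $L^P$, since that group embeds in $\Gamma$. By the cycle condition, its divisor lies in the intersections with the other $D_{P_1}$, so it is special. By Eichler's criterion, the orbit of a primitive vector of $(L^P)^\vee$ is determined by its norm and its coset. The divisor of $f_P$ is therefore a linear combination of Heegner divisors.

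Bruinier's converse theorem, \cite[Theorem~5.12]{Br}, states that, for a lattice of signature $(n',2)$ with $n'\ge3$ that splits two unimodular hyperbolic planes, a meromorphic form for the discriminant kernel with such a divisor is a Borcherds product, up to a constant. So $f_P$ is the lift of an input of type $L^P$, and Corollary~\ref{classical} applies. \qed

\subsection{Examples}
{\bf 1.} For $L=U^2\oplus E_8^2\oplus\langle2d\rangle$, the variety $X$ of Theorem~A is the moduli space of quasi-polarized K3 surfaces of degree $2d$. Theorem~A applies for $2\le p\le8$, and Corollary~\ref{classical} applies for $2\le p\le10$.

{\bf 2.} For $p=2$, Corollary~\ref{classical} covers all orthogonal modular varieties of dimension at least $3$ attached to congruence subgroups. These include the Siegel and paramodular threefolds of every level.

{\bf 3.} Let $V$ be an indefinite quaternion algebra over $\Q$ with its reduced norm. Then \eqref{hyp} holds with $n=p=2$. Up to finite coverings, $X_K$ is a union of products of two modular or Shimura curves, and its special curves are the Hecke correspondences. Theorem~\ref{main} applies to all Borcherds cycles on these correspondences, including those whose functions have zeros and poles at CM points.

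The remaining case in dimension two, that of a non-square discriminant, is not covered. There Lemma~\ref{plane} fails at the inert primes, and so does our proof of Proposition~\ref{level}.

\end{document}
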